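# Simply Connected Manifolds without Graph Structure and Torsion in Morava E-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there are closed simply connected manifolds of odd dimension which are not homotopy equivalent to graph manifolds, that is, to manifolds covered by commuting, independent, locally free circle actions. The examples are stably complex rational homology spheres. This excludes the most direct way of proving that simply connected odd-dimensional manifolds have zero minimal volume. Whether the examples carry more general polarized $F$-structures is left open.

As a topological corollary, there are simply connected stably complex rational homology spheres which are not homotopy equivalent to the link of any isolated complex singularity, and others which are not holomorphically fillable.

The obstruction is the fundamental class in the Morava $E$-homology of a space with finite homotopy groups.

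## Introduction

This note shows that a simply connected odd-dimensional manifold cannot always be assembled from independent circle actions.

Call a closed smooth manifold a *graph manifold* if it has an open cover $U_1,\dots,U_r$, with a smooth circle action on each $U_i$, such that:

(a) for every $I\subset\{1,\dots,r\}$ the circles indexed by $I$ preserve $U_I=\bigcap_{i\in I}U_i$ and commute there, and the resulting action of $T^I$ has finite isotropy groups;

(b) there is a subordinate smooth partition of unity whose members are constant on all orbits.

**Theorem 1.** *Let $p$ be an odd prime. In infinitely many odd dimensions there are closed, simply connected, stably complex rational homology spheres $M$ such that no closed oriented graph manifold admits a map to $M$ of degree prime to $p$.*

In particular, no manifold homotopy equivalent to $M$ is a graph manifold.

Graph manifolds include the classical orientable three-dimensional ones and all manifolds with a fixed-point-free circle action. They are the basic examples of manifolds with a polarized $F$-structure, and so they collapse with bounded curvature ([G], [CG]).

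Paternain and Petean ([PP]) raised the possibility that every closed simply connected manifold of odd dimension at least five has a polarized $F$-structure, and they verified this for spin five-manifolds. Theorem 1 answers the graph manifold case of this problem in the negative.

The earlier restrictions on such structures, and on the closely related links of singularities, are of the following kinds:

- A polarized $F$-structure forces the Euler characteristic and the Pontryagin numbers to vanish ([CG]).
- Any $F$-structure forces the simplicial volume and the minimal entropy to vanish ([G], [PP]). No simply connected manifold is known to me for which either is positive.
- In dimension four, Seiberg–Witten theory excludes $F$-structures on surfaces of general type (see [PP]).
- Certain rational cup products vanish on links ([Su], [DH]) and on holomorphically fillable manifolds (see [Po]).

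None of these excludes a simply connected rational homology sphere of odd dimension, and to my knowledge Theorem 1 gives the first obstruction which does.

Note that Theorem 1 falls short of the full problem of [PP]. In a general polarized $F$-structure the local tori may have monodromy, and our argument does not cover this. In particular we do not prove that $M$ has positive minimal volume. Nor does the proof give explicit dimensions.

**Question.** Do the manifolds of Theorem 1 collapse with bounded curvature?

The proof of Theorem 1 plays a vanishing theorem against a non-vanishing theorem.

Fix an odd prime $p$ and put $k=\overline{\mathbb F}_p$. Let $E$ be Morava $E$-theory of height $h$ over $k$. Then $\pi_*E$ is even and 2-periodic, and $\pi_0E=W(k)[[u_1,\dots,u_{h-1}]]$. Since 2 is invertible, we can fix a ring map $MSO\to E$. For a space $A$ write
$$E[A]=L_{K(h)}(E\wedge A_+),\qquad E^\vee_*(A)=\pi_*E[A].$$
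A map $f:M\to A$ from a closed oriented $m$-manifold determines a class $f_*[M]\in E^\vee_m(A)$, which depends only on its class in the oriented bordism group $\Omega_m(A)$. A connected space is *$p$-finite* if it has finitely many non-zero homotopy groups, all of them finite $p$-groups.

A *toric filling* of $M$ is a compact oriented manifold $Z$ with a locally free action of $T=T^r$ and an equivariant smooth map $s:Z\to\mathbb C^r$ such that:

- each $s_I=(s_i)_{i\in I}$ is a submersion along its zero set;
- no $s_i$ vanishes on $\partial Z$, and $\partial Z/T=M$.

Let $Z^0\subset Z$ be the set where no $s_i$ vanishes. The torus acts freely on $Z^0$, and $Z^0/T$ is a manifold with boundary $M$.

**Theorem 2.** *Let $Z$ be a toric filling of $M$, and let $F$ be a simply connected $p$-finite space. If $f:M\to F$ extends over $Z^0/T$, then $f_*[M]=0$ in $E^\vee_*(F)$.*

**Theorem 3.** *Let $a\ge2$ be even and $h=2a+1$. There is an $(a-1)$-connected $p$-finite space $F$, with $\pi_iF=0$ for $i>2a$, such that $\Omega_m(F)\to E^\vee_m(F)$ is non-zero for some odd $m$.*

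The proof of Theorem 2 combines two known devices. One is the approximation of a divisor complement by root stacks (compare [CSST]). The other is Poincaré duality for orbifolds in Morava theories, due to Cheng ([Ch]) and used in [AB].

Theorem 3 is a simply connected relative of Kriz's finite group with odd Morava $K$-theory ([K]). Its proof rests on the work of Hopkins and Lurie ([HL]), on character theory, and on a weight argument of the kind used in generic cohomology ([CPSK]).

## Proofs

**Proof of Theorem 1.** We first show that *every oriented graph manifold $M$ has a toric filling for which $Z^0/T$ deformation retracts to $M$.*

Let $\rho_1,\dots,\rho_r$ be the partition of unity in (b). By Sard's theorem there are numbers $0<\varepsilon_i<1/2r$ for which
$$P=\{(x,t,z)\in M\times\mathbb R\times\mathbb C^r:\ t\le2,\ \ |z_i|^2=t-\rho_i(x)-\varepsilon_i\ \text{ for all } i\}$$
is cut out transversally. This is a compact oriented manifold, and no $z_i$ vanishes on its boundary $\{t=2\}$. Where $z_I=0$ the differentials of the defining functions vanish in the $z_I$-directions, so $z_I$ is a submersion there.

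On $P$ we have $t\ge\max\rho_i\ge1/r$. Hence $|z_i|^2<1/2r$ implies $x\in U_i$. Cover $\mathbb C^r$ by the open sets
$$O_I=\{z:\ |z_i|^2<1/2r\text{ for } i\in I,\quad z_j\ne0\text{ for } j\notin I\},$$
and let $P_I\subset P$ be the preimage of $O_I$. By (a) and (b), $T$ acts on $P_I$ by $\tau(x,t,z)=(\tau_Ix,t,\tau z)$, with finite isotropy.

Over $O_I\cap O_J$ put $\zeta_i=z_i/|z_i|$ for $i\notin I\cap J$, and glue $P_I$ to $P_J$ by
$$(x,t,z)\mapsto(\zeta_{J\setminus I}\,\zeta_{I\setminus J}^{-1}\,x,\ t,\ z).$$
These maps are equivariant, preserve the orientation and satisfy the cocycle condition. The glued space $Z$ has a proper map $s=z$ to $\mathbb C^r$ with bounded image. It is therefore a compact Hausdorff manifold, and it is a toric filling of $M$. Finally, $Z^0=P_\emptyset$, so
$$Z^0/T=\{(x,t):\ \max_i(\rho_i(x)+\varepsilon_i)<t\le2\},$$
which retracts to $M\times\{2\}$. By Theorem 2 it follows that

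$(*)$ *$f_*[M]=0$ for every map $f$ from an oriented graph manifold to a simply connected $p$-finite space.*

Now take $F$ from Theorem 3 with $a\ge4$. Let $m$ be the least odd number for which $\Omega_m(F)\to E^\vee_m(F)$ is non-zero. As $\Omega_m(\mathrm{pt})$ consists of 2-torsion, some reduced class has non-zero image. Thus $m\ge a$, and in particular $m\ge5$.

We claim that *every reduced class in $\Omega_m(F)$, $m\ge5$ odd, is represented by a simply connected stably complex rational homology sphere.*

Let $B'$ be the homotopy fibre of the rationalization $BSp\to BSp_{\mathbb Q}$. It is simply connected with torsion homotopy groups, and $B'\to BSp\to BSO$ is an isomorphism on mod $p$ homology. The reduced homology groups of $F$ are finite $p$-groups. So the map of Thom spectra $MB'\to MSO$ becomes an equivalence after smashing with $F$. Our class is therefore represented by a manifold $M$ with a normal structure in $B=F\times B'$. Such a manifold is stably complex.

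By surgery ([Kr]) we make $M$ simply connected. Suppose that $l<m/2$ is the first positive degree with $b_l(M)\ne0$. By the rational Hurewicz theorem, some element of $\pi_l(M)$ is non-zero in $H_l(M;\mathbb Q)$. A multiple of it dies in the torsion group $\pi_l(B)$ and can be killed by a surgery compatible with the $B$-structure. This preserves simple connectivity and the lower Betti numbers, and lowers $b_l$ by one. (For $m=2l+1$, note that the meridian is rationally trivial in the complement of the sphere, since the sphere has a rational dual.) Iteration and Poincaré duality prove the claim.

We obtain such a rational homology sphere $M$ and a map $f:M\to F$ with $f_*[M]\ne0$. Let $g:M'\to M$ have degree $d$ prime to $p$. By Poincaré duality in oriented bordism,
$$g_*[M']=(d+\theta)\cap[M]$$
for a reduced class $\theta\in MSO^0(M)$.

After inverting 2, the composite $MSp\to MU\to MSO$ is an equivalence, so $\theta$ comes from $MU$. By Quillen ([Q], Theorem 5.1), the reduced complex cobordism of a finite connected complex is generated over $MU^*$ by classes of positive degree. Hence $\theta\cap[M]$ is a linear combination of bordism classes of odd dimension less than $m$. These map to zero in $E^\vee_*(F)$ by the choice of $m$. Thus
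$$(fg)_*[M']=d\cdot f_*[M]\ne0,$$
and $M'$ is not a graph manifold by $(*)$. Letting $a$ grow gives infinitely many dimensions. $\square$

Resolutions of singularities also provide toric fillings, which gives the following.

**Topological Corollary.** *No link of an isolated complex singularity maps with degree prime to $p$ to one of the manifolds just constructed. Moreover, in infinitely many odd dimensions there are simply connected stably complex rational homology spheres which bound no compact strictly pseudoconvex complex manifold.*

*Proof.* Let $Y$ be a compact complex manifold with boundary, and let $D=\bigcup D_i$ be a compact simple normal crossing divisor in its interior. Let $Z$ be the fibre product of the unit circle bundles of the $\mathcal O(D_i)$. The defining sections of the $D_i$ are equivariant functions on $Z$ and make it a toric filling of $\partial Y$, with $Z^0/T=Y\setminus D$.

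If $Y$ resolves a conical neighbourhood of an isolated singularity, with exceptional divisor $D$, then $Y\setminus D$ retracts to the link. So $(*)$ holds for links, and the first assertion follows as above.

The formal group of $E$ has finite height modulo the maximal ideal. Hence some closed oriented manifold of positive even dimension maps to a unit of $\pi_*E$. Multiply by its powers and apply the surgery claim. For fixed $F$ this gives rational homology spheres $M^{2n-1}$ of the required kind with $f_*[M]\ne0$ and $n$ arbitrarily large.

Suppose that $M=\partial Y$ with $Y$ strictly pseudoconvex. By the theorems of Grauert and Hironaka we may assume that contracting the components of such a divisor $D$ to points gives a Stein space. Then $Y\setminus D$ carries a strictly plurisubharmonic Morse function which is maximal along $M$ and tends to $-\infty$ along $D$. Its indices are at most $n$, so $Y\setminus D$ arises from $M$ by attaching cells of dimension at least $n$. For $n\ge2a+2$ the map $f$ extends over these cells, which contradicts Theorem 2. $\square$

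A simply connected manifold which is sufficiently collapsed with bounded curvature and diameter has a fixed-point-free circle action. Tuschmann ([T]) and Fang and Rong ([FR]) used this consequence of [CG] to remove the volume bound from Cheeger's finiteness theorem in low dimensions. Together with $(*)$, the same argument gives a statement for all dimensions:

**Geometric Corollary.** *Given $m$, $C$ and $D$, only finitely many diffeomorphism types of closed simply connected $m$-manifolds have both a metric with $|K|\le C$ and diameter $\le D$, and a map $f$ to a simply connected $p$-finite space with $f_*[M]\ne0$.*

**Proof of Theorem 2.** For $N\ge1$ put
$$Z_N=\{(y,z)\in Z\times\mathbb C^r:\ s_i(y)=z_i^N\text{ for all } i\},\qquad \tau(y,z)=(\tau^Ny,\tau z).$$
The transversality of $s$ shows that $Z_N$, with the map $z$, is again a toric filling of $M$. Moreover $Z_N^0/T=Z^0/T$. We show first that for large $N$ the given map on $(Z_N^0)_{hT}\simeq Z^0/T$ extends over the Borel construction $(Z_N)_{hT}$.

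The map $Z_{pN}\to Z_N$, $(y,z)\mapsto(y,z^p)$, is equivariant with respect to $\tau\mapsto\tau^p$, and it induces the identity on $Z^0/T$. Let $Z_N^j$ be the open set where at most $j$ of the $z_i$ vanish. For $j\ge1$ the group $H_T^*(Z^j_N,Z^{j-1}_N;\mathbb F_p)$ consists of sums of multiples of the Thom classes of the strata $\{z_I=0\}$, $|I|=j$. Our map pulls each Thom class back to $p^j$ times the corresponding Thom class, hence to zero. The filtration has $r$ steps, so
$$H^*_T(Z_N,Z_N^0;\mathbb F_p)\to H^*_T(Z_{p^rN},Z_{p^rN}^0;\mathbb F_p)$$
is zero.

The space $F$ is a finite tower of principal fibrations with fibres $K(\mathbb F_p,j)$. At each stage the obstruction to extending lies in the left-hand group, and it dies on replacing $N$ by $p^rN$. So the extension exists for large $N$.

It remains to show that, for any toric filling $Z$ of an $m$-manifold $M$, the class $[M]$ vanishes in $E^\vee_m(Z_{hT})$. Let $Q$ be a finite pointed $T$-complex with finite isotropy away from the base point. Then the natural norm map
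$$\Sigma^r(E\wedge Q)_{hT}\to(E\wedge Q)^{hT}$$
is the $K(h)$-localization of its source. Indeed, by induction over cells it suffices to treat $Q=(T/G)_+$ with $G$ finite. There the map is a suspension of the norm $E\wedge BG_+\to E^{BG}$, and the statement is the Tate vanishing theorem of [GS] and [HS].

Atiyah duality and the Thom isomorphism identify $(E\wedge Z/\partial Z)^{hT}$ with $\Sigma^{m+r+1}E^{Z_{hT}}$. They also identify the boundary map with restriction to $(\partial Z)_{hT}\simeq M$. Thus $1\in E^0(Z_{hT})$ corresponds, via the norm, to a class in $E^\vee_{m+1}(Z_{hT},M)$. As $\partial Z\cong M\times T$, the boundary of this class is a unit multiple of $[M]$. Exactness finishes the proof. $\square$

For Theorem 3 we need three known results. Put $u_0=p$, $I_i=(u_0,\dots,u_{i-1})$ and $\mathfrak m=I_h$. Tensor products of $E$-modules are taken over $E$.

**Theorem ([HL], Theorem 5.2.1 and Corollary 5.3.26; see also [BCSY]).** *Limits and colimits of local systems of $K(h)$-local $E$-modules over a $p$-finite space $A$ agree. The module $E[A]$ is dualizable, hence a finite $E$-module ([M], Proposition 10.11), with dual $E^A$. There is an infinite loop map $\omega:K(\mathbb F_p,h)\to GL_1E$ such that, for every finite $\mathbb F_p$-vector space $V$ and $0\le j\le h$, the cup pairing and $\omega$ induce an equivalence of commutative $E$-algebras*
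$$E[K(V,j)]\simeq E^{K(V^*,h-j)}.$$

**Theorem ([HKR], [S]; for $p$-finite spaces [L], §4.7).** *For $0\le i<h$ let $R_i=L_{K(i)}E$. There is a faithfully flat $\pi_0R_i$-algebra $C_i$ and a ring isomorphism*
$$C_i\otimes_{\pi_0E}E^*(A)\cong C_i\otimes_{\pi_0R_i}R_i^*\big(\mathrm{Map}(T^{h-i},A)\big),$$
*natural in the $p$-finite space $A$.*

**Theorem ([Ta]).** *Let $Q_0,Q_1,\dots$ be the Milnor operations. The class $Q_0\cdots Q_{j-1}\iota\in H^*(K(\mathbb F_p,j);\mathbb F_p)$ lifts to Brown–Peterson cohomology $BP^*$.*

**Proof of Theorem 3.** Put
$$\Delta=2(p^h-1)/(p-1),\qquad e=2\Delta,\qquad q=p^e,\qquad l=h-1+\Delta.$$
Let $F_0$ and $X$ be the homotopy fibres of the cup products
$$xy:K(\mathbb F_q,a)\times K(\mathbb F_q,a+1)\to K(\mathbb F_q,h),$$
$$tx:K(\mathbb F_q,1)\times K(\mathbb F_q,a)\to K(\mathbb F_q,a+1).$$
We will take $F=F_0^{\,j}$ for a large $j$. Its homotopy groups lie in degrees $a$, $a+1$ and $2a$. The computations take place on $X$.

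*Step 1: $E[F_0]\simeq E[X]$ as $E$-modules.*

Let $A\to B$ be a principal $K(V,j)$-fibration of $p$-finite spaces, with class $\kappa\in H^{j+1}(B;V)$ and $j\le h$. Then $E[A]$ is the colimit over $B$ of the local system with fibre $E[K(V,j)]$, on which $K(V,j)$ acts by translation.

By the first theorem above, this is the local system with fibre $E^{K(V^*,h-j)}$, on which $K(V,j)$ acts by multiplication through $\omega$. Since the colimit over $B$ is also the limit, $E[A]$ is the module of sections of the invertible local system on $B\times K(V^*,h-j)$ classified by
$$\pm\langle\kappa,\iota\rangle:\ B\times K(V^*,h-j)\to K(\mathbb F_p,h+1)\to BGL_1E.$$

Identify $\mathbb F_q^*$, the dual vector space, with $\mathbb F_q$ by the trace. For both $F_0$ and $X$ we obtain the space
$$K(\mathbb F_q,1)\times K(\mathbb F_q,a)\times K(\mathbb F_q,a+1)$$
with the class $\pm\mathrm{Tr}(txy)$. The automorphism $t\mapsto-t$ corrects the sign.

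*Step 2: a class $\eta\in E^0(X)$ which is non-zero in $(E/\mathfrak m)^0(X)$.*

For a class $c$ with coefficients in $\mathbb F_q$ and $i\in\mathbb Z/e$, let $c^{(i)}$ be its image under the embedding $\lambda\mapsto\lambda^{p^i}$ of $\mathbb F_q$ in $k$. We extend Steenrod operations $k$-linearly.

Each embedding is a $k$-linear combination of linear forms $\mathbb F_q\to\mathbb F_p$. By the third theorem there are therefore classes $\alpha$ on $K(\mathbb F_q,1)$ and $\psi$ on $K(\mathbb F_q,2a)$, in $W(k)\otimes BP^*$, which reduce to $Q_0\iota^{(0)}$ and $Q_0\cdots Q_{2a-1}\iota^{(l)}$. They have positive degree and so vanish on a point. Define
$$\eta=(t^*\alpha)^{p^{h-1}}\cdot(x^2)^*\psi .$$
This class has degree $\Delta$ and reduces to
$$\gamma=(Q_0t^{(0)})^{p^{h-1}}\cdot Q_0\cdots Q_{2a-1}\big((x^{(l)})^2\big)\in H^\Delta(X;k).$$
We map $\eta$ to $E^\Delta(X)\cong E^0(X)$.

The spectrum $E/\mathfrak m$ is a wedge of suspensions of $K(h)$. Its Atiyah–Hirzebruch spectral sequence thus has no differential of length less than $2p^h-1$, and this number exceeds $\Delta$. So it suffices to show that $\gamma\ne0$.

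The expression for $\gamma$ is non-zero on $K(\mathbb F_q,1)\times K(\mathbb F_q,a)$. This is clear for the first factor. For the second, take the standard classes $s_1,\dots,s_{2a}$ of degree one on $K(\mathbb F_p^{2a},1)$ and substitute
$$x=s_1\cdots s_a+s_{a+1}\cdots s_{2a}.$$
Then $x^2=2s_1\cdots s_{2a}$. The operation $Q_0\cdots Q_{2a-1}$ sends this to $\pm2\det\big((Q_0s_\nu)^{p^i}\big)$, which is non-zero.

Now consider the Serre spectral sequence of the principal fibration
$$K(\mathbb F_q,a)\to X\to K(\mathbb F_q,1)\times K(\mathbb F_q,a).$$
Each $(\lambda,\mu)\in\mathbb F_q^\times\times\mathbb F_q^\times$ induces a self-map which multiplies $t$ by $\lambda$, $x$ by $\mu$, and the fibre class by $\lambda\mu$. The differentials therefore preserve a grading by weights in $(\mathbb Z/(q-1))^2$.

The $E_2$-term is generated as an algebra by Steenrod operations on $t^{(i)}$, on $x^{(i)}$, and on the fibre classes $\iota^{(i)}$. These generators have weights $(p^i,0)$, $(0,p^i)$ and $(p^i,p^i)$ respectively. The weight of $\gamma$ is $(p^{h-1},2p^l)$.

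If $\gamma$ were hit by a differential, there would be a monomial of this weight and of degree $\Delta-1$ containing a fibre generator, say of weight $(p^i,p^i)$. Then each of $p^{h-1}$ and $2p^l$ would be congruent modulo $q-1$ to a sum of fewer than $\Delta$ powers of $p$, one of which is $p^i$.

In each sum, repeatedly replace $p$ equal terms $p^\nu$ by $p^{\nu+1}$, reading exponents modulo $e$. This stops after fewer than $\Delta$ steps. The result is the base $p$ expansion of an integer strictly between $0$ and $q-1$, since it has fewer than $e$ terms. So it is $p^{h-1}$, respectively $2p^l$. Following the term $p^i$ through this process, we find that modulo $e$ the exponent $i$ lies both in $[h-\Delta,\,h-1]$ and in $[h,\,h-1+\Delta]$. These intervals are disjoint modulo $e=2\Delta$. Hence $\gamma\ne0$.

*Step 3: for each $0\le i<h$ there is an $n$ with $u_i^n\eta\in I_i\cdot E^0(X)$.*

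We have $\pi_0R_i/I_i=u_i^{-1}\pi_0E/I_i$. By the character theorem and faithful flatness, it is enough to show that the character of $\eta$ vanishes modulo $I_i$ on each component $A$ of $\mathrm{Map}(T^{h-i},X)$. Pull $t$ and $x$ back to $T^{h-i}\times A$ by evaluation.

Suppose first that $t$ vanishes on $T^{h-i}$. Then $A$ maps into the component of the constant maps in $\mathrm{Map}(T^{h-i},K(\mathbb F_q,1))$, which is $K(\mathbb F_q,1)$. By naturality, the character of $\alpha$ lies in the augmentation ideal of $C_i\otimes R_i^0(K(\mathbb F_q,1))$. For $i=0$ this ideal is zero. For $i>0$ the ring is, modulo $I_i$, of the form
$$(C_i/I_i)[z_1,\dots,z_e]/(z_1^{p^i},\dots,z_e^{p^i}).$$
In both cases the character of $(t^*\alpha)^{p^{h-1}}$ vanishes modulo $I_i$.

Otherwise $t$ takes a value $g\ne0$ on one of the circle factors. Let $\delta$ be contraction with this circle, a derivation of degree $-1$ of $H^*(T^{h-i}\times A;\mathbb F_q)$. From $tx=0$ we get $gx=t\,\delta x$. Since $t^2=0$ and $g$ is invertible, it follows that $x^2=0$. So $A\to\mathrm{Map}(T^{h-i},K(\mathbb F_q,2a))$ is homotopic to the constant map at the base point. By naturality the character of $(x^2)^*\psi$ vanishes on $A$.

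*Step 4: conclusion.*

Put $N_j=(E^X)^{\otimes j}$ and $\eta_j=\eta^{\otimes j}\in\pi_0N_j$. By Step 2 and the Künneth formula for $E/\mathfrak m$, every $\eta_j$ is non-zero. As in the proof of the nilpotence theorem, consider the telescope $N_\infty$ of the maps $-\otimes\eta:N_j\to N_{j+1}$.

Suppose that $\theta\in\pi_*N_j$ is killed by $I_i^b$. Step 3 shows that $\theta\otimes\eta_b$ is also killed by a power of $u_i$. By induction on $i$, every element of $\pi_*N_\infty$ is killed by a power of $\mathfrak m$.

Let $\Gamma E$ be the tensor product of the fibres of $E\to E[u_i^{-1}]$ for $0\le i<h$, and write $\Gamma N=\Gamma E\otimes N$. We have shown that $\Gamma N_\infty\simeq N_\infty$. Since $\Gamma$ commutes with colimits, $\eta_j$ lifts to $\pi_0\Gamma N_j$ for some $j$. Fix this $j$ and put $F=F_0^{\,j}$.

The module $J=\Sigma^h\Gamma E$ is even, and $\pi_0J=H^h_{\mathfrak m}(\pi_0E)$ is the injective hull of $k$. So there is a module map $\lambda:N_j\to J$ with $\lambda_*\eta_j\ne0$. Its restriction to $\Gamma N_j$ is then non-zero. Maps from the torsion module $\Gamma N_j$ to $\Sigma^hE$ lift uniquely to $J$. Hence the composite
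$$\xi:N_j\xrightarrow{\ \lambda\ }J\to\Sigma^hE$$
is non-zero.

By Step 1 the dual of the finite module $N_j$ is $E[X]^{\otimes j}\simeq E[F]$. Thus $\xi$ is a non-zero element of $E^\vee_{-h}(F)$, and it is the image of $\lambda\in\pi_{-h}\Gamma E[F]$. The map $E\wedge F_+\to E[F]$ is an equivalence modulo $\mathfrak m$, so $\Gamma(E\wedge F_+)\simeq\Gamma E[F]$. Therefore $\xi$ comes from the uncompleted group $E_{-h}(F)$.

Finally, $E$ is Landweber exact for the complex orientation $MU\to MSO\to E$. So $E_*(F)$ is generated over $\pi_*E$ by the image of $\Omega_*(F)$. Since $\pi_*E$ is even and $h$ is odd, some bordism class of odd dimension has non-zero image in $E^\vee_*(F)$. $\square$
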